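\documentclass[a4paper,12pt]{article}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{convention}[proposition]{Convention}
\newcommand{\tM}{\mathscr M}
\newcommand{\tL}{\mathscr L}
\newcommand{\pr}{\mathbb P}
\newcommand{\Lie}{\mathcal L}
\newcommand{\EH}{\mathrm{EH}}
\newcommand{\DF}{\mathbf{DF}}
\newcommand{\FS}{\mathrm{FS}}
\newcommand{\D}{\mathrm D}
\newcommand{\balpha}{\boldsymbol\alpha}
\newcommand{\bbeta}{\boldsymbol\beta}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Td}{Td}
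\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}

\title{The Einstein-Hilbert functional of a test configuration and Stokes' theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
A smooth ample test configuration with reduced central fibre determines a two-parameter family of CR-contact forms. Lahdili, Legendre and Scarpa showed that the Einstein-Hilbert functional of these forms has a limit at the central fibre, whose derivative in the remaining parameter is the Donaldson-Futaki invariant. We give an elementary proof of their theorem. The total Tanaka-Webster scalar curvature of a fibre is the integral of an equivariantly closed form, so Stokes' theorem computes it exactly, and the limit follows by dominated convergence. No geodesics, entropy estimates or resolutions of singularities are used. We also give short proofs of their description of the critical points of the functional and of their formula for the limit in terms of the index character.

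\tableofcontents

\section{Introduction}

In this paper we give a short proof of the theorem of Lahdili, Legendre and Scarpa \cite{LLS} that recovers the Donaldson-Futaki invariant from the CR Einstein-Hilbert functional.

The theorem belongs to the study of constant scalar curvature K\"ahler (cscK) metrics on a polarized manifold $(M,L)$. These metrics are usually linked to K-stability through the slope at infinity of the K-energy. In \cite{LLS} the link is made instead through the functional of the CR Yamabe problem \cite{JL}, and it is the value of the functional at infinity that matters. Their proof converts this value into the slope of a primitive, and then adapts the pluripotential theory of the K-energy. We compute the value directly.

\subsection{Contact forms over a polarized manifold}

Let $M$ be a compact connected complex manifold of dimension $n\geq1$, and $L$ an ample line bundle on it. Let $\pi:N\to M$ be the circle bundle of $L^{-1}$, and $\xi$ the generator of its circle action. A Hermitian metric on $L$ with positive curvature $\omega\in2\pi c_1(L)$ defines a connection form $\eta$ on $N$ with $d\eta=\pi^*\omega$. We write $\Xi(M,L)$ for the set of these Sasaki forms, and $\mathcal Z(M,L)$ for the set of contact forms $\alpha=f^{-1}\eta$, with $\eta\in\Xi(M,L)$ and $f$ a positive smooth function on $M$. Each such $\alpha$ has a Tanaka-Webster scalar curvature $\Scal(\alpha)$. With the notation $\vartheta^{[k]}=\vartheta^k/k!$, the \emph{Einstein-Hilbert functional} is
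\[
\EH(\alpha)=\frac{\int_N\Scal(\alpha)\,\alpha\wedge(d\alpha)^{[n]}}{\left(\int_N\alpha\wedge(d\alpha)^{[n]}\right)^{n/(n+1)}}.
\]

\subsection{The limit along a ribbon}

A \emph{smooth ample test configuration} over $(M,L)$ is a polarized manifold $(\tM,\tL)$ with a linearized $\mathbb C^*$-action and an equivariant surjective morphism $\nu:\tM\to\pr^1$. One requires that the fibres $M_\tau=\nu^{-1}(\tau)$, $\tau\neq0$, polarized by $\tL$, be isomorphic to $(M,L)$, and that $\tM\setminus M_0$ be equivariantly isomorphic to the trivial family $M\times(\pr^1\setminus\{0\})$, with trivial action on $M$. As in \cite{LLS}, we take the intersection formula of Odaka \cite{Odaka} and Wang \cite{Wang} as the definition of the Donaldson-Futaki invariant:
\begin{equation}\label{eq:DF}
\DF(\tM,\tL)=\frac{n}{n+1}\,\bar c\;c_1(\tL)^{n+1}-\big(c_1(\tM)-\nu^*c_1(\pr^1)\big)\cdot c_1(\tL)^n,
\end{equation}
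where $\bar c=c_1(M)\cdot c_1(L)^{n-1}/c_1(L)^n$. We also set $\Vol(L)=c_1(L)^{[n]}$.

Let $\zeta$ generate the action of $\mathbb S^1\subset\mathbb C^*$, and let $\tilde\eta\in\Xi(\tM,\tL)$ be $\zeta$-invariant, with restriction $\eta_\tau$ over $M_\tau$. Define functions on $\tM$ by
\[
\mu=\tilde\eta(\zeta),\qquad f_s=1-s\mu,
\]
and let $I\ni0$ be the open interval of those $s$ for which $f_s>0$ on $\tM$. The contact forms $f_s^{-1}\eta_\tau$, for $s\in I$ and $\tau\neq0$, make up the \emph{ribbon} of $\tilde\eta$. Our main goal is to prove the following.

\begin{theorem}[{\cite[Theorem 1.4]{LLS}}]\label{thm:main}
Let $(\tM,\tL)$ be a smooth ample test configuration whose central fibre is reduced, and let $\tilde\eta\in\Xi(\tM,\tL)$ be $\zeta$-invariant. Then
\[
\EH_s(\tM,\tL):=\lim_{\tau\to0}\EH(f_s^{-1}\eta_\tau)
\]
exists for every $s\in I$ and is real analytic in $s$. Neither $I$ nor the limit depends on $\tilde\eta$, and
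\[
\frac{d}{ds}\Big|_{s=0}\EH_s(\tM,\tL)=\frac{8\pi}{(n-1)!}\,\Vol(L)^{-\frac n{n+1}}\,\DF(\tM,\tL).
\]
\end{theorem}

In \cite{LLS} the dimensional constant is absorbed into $\DF$. We also recover their explicit formula for the limit, see Theorem~\ref{thm:global}.

The proof rests on one observation. Let $\omega_\tau$ be the K\"ahler form of $\eta_\tau$. After an integration by parts, the total Tanaka-Webster scalar curvature of $f_s^{-1}\eta_\tau$ is linear in the pair $(2\Ric(\omega_\tau),\Delta_{\omega_\tau}\mu)$. In general $\mu$ is not a Killing potential on $M_\tau$. Nevertheless, this pair is the restriction to $M_\tau$ of an equivariantly closed form on $\tM\setminus M_0$, so Stokes' theorem gives an exact formula for each $\tau$. The only singular term in that formula is an exact form. When $M_0$ is reduced its singularities have complex codimension at least two, and it integrates to zero.

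\subsection{Critical points and the index character}

The two other theorems stated in the introduction of \cite{LLS} also have short proofs. We include them, but neither is used for Theorem~\ref{thm:main}.

\begin{theorem}[{\cite[Theorem 1.1]{LLS}}]\label{thm:crit}
A form in $\mathcal Z(M,L)$ is critical for $\EH$ if and only if it is Sasaki with constant scalar curvature. In particular $\eta\in\Xi(M,L)$ is critical if and only if $\omega$ is cscK. If the reduced automorphism group of $M$ is discrete, every critical point is a constant multiple of such an $\eta$.
\end{theorem}

Let $L_0=\tL|_{M_0}$, and let $H^0(M_0,L_0^k)_m$ be the subspace of $\zeta$-weight $m$. Following Collins and Sz\'ekelyhidi \cite{CS}, define $a_0,a_1$ by the expansion, as $t\to0^+$, of the index character
\begin{equation}\label{eq:character}
\sum_{k\geq0,\ m\in\mathbb Z}e^{-t(k-sm)}\dim H^0(M_0,L_0^k)_m=\frac{n!\,a_0(\xi-s\zeta)}{t^{n+1}}+\frac{(n-1)!\,a_1(\xi-s\zeta)}{t^n}+O(t^{1-n}).
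\end{equation}

\begin{theorem}[{\cite[Theorem 1.7]{LLS}}]\label{thm:index}
In the setting of Theorem~\ref{thm:main}, for all $s\in I$,
\[
\EH_s(\tM,\tL)=16\pi\,\frac{a_1(\xi-s\zeta)}{a_0(\xi-s\zeta)^{n/(n+1)}}.
\]
\end{theorem}

\paragraph{Relation to earlier work}
The proof of Theorem~\ref{thm:main} in \cite[\S4]{LLS} is modelled on Inoue's treatment of Perelman's entropy \cite{Inoue}. It passes to the $C^{1,1}$ geodesic ray \cite{CTW} of a dominating test configuration, and establishes a Chen-Tian formula for a primitive of the total scalar curvature. It then shows that this primitive is convex, by the method of Berman and Berndtsson \cite{BB}, and compares its slope with that of a modified primitive, using entropy bounds and a volume estimate from \cite{BHJ2}. This method is extended to other Reeb vector fields in \cite{LLS2}, and the primitive is computed in the toric case in \cite{LST}. We need none of these steps, and we take the limit along the smooth ribbon itself. The convexity has a separate use in \cite{LLS}, to show that cscK manifolds are K-semistable, and we do not revisit that application.

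Most of our ingredients are known. The function $u$ of \eqref{eq:u} is classical in the study of the K-energy, see Tian \cite{Tian} and Phong, Ross and Sturm \cite{PRS}, and a version of it occurs in the entropy bounds of \cite{LLS}. The equivariant form \eqref{eq:beta} appears in Legendre's formula for $\DF$ \cite{Legendre}, and the corresponding equivariant intersection numbers appear in \cite{Inoue}. Lemma~\ref{lem:stokes} is a form of localization over $\pr^1$, as used in \cite{Wang,Inoue}, and our computation of the volume is essentially that of \cite{LLS}. Lemma~\ref{lem:removable} is a standard fact about quasi-plurisubharmonic functions. The argument for independence of $\tilde\eta$ is the usual one, see \cite{FM} and \cite[Lemma 2]{Lahdili}. We prove all of these below. The step that we have not found elsewhere is the use of Lemma~\ref{lem:fibre} to obtain the exact formula \eqref{eq:exactS}, which makes the primitive unnecessary.

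\subsection*{Plan of the paper}
Section~\ref{sec:EH} expresses $\EH$ in K\"ahler terms and proves Theorem~\ref{thm:crit}. Section~\ref{sec:TC} contains the whole proof of Theorem~\ref{thm:main}, and can be read directly after \S\ref{ss:recap}. Section~\ref{sec:alg} proves Theorem~\ref{thm:index}.

\section{The Einstein-Hilbert functional of a polarized manifold}\label{sec:EH}

\subsection{Brief recap on the Tanaka-Webster scalar curvature}\label{ss:recap}

\begin{convention}
On a K\"ahler manifold of dimension $m$ we put $g=\omega(\cdot,J\cdot)$ and $d^c\psi=-d\psi\circ J$, so that $dd^c=2i\partial\bar\partial$ and $2\Ric(\omega)=-dd^c\log\det(g_{j\bar k})$. The Laplacian is non-negative and $\Scal(\omega)$ is the Riemannian scalar curvature. Thus wedging $2\Ric(\omega)$, $dd^c\psi$ and $d\varphi\wedge d^c\psi$ with $\omega^{[m-1]}$ gives $\omega^{[m]}$ times $\Scal(\omega)$, $-\Delta\psi$ and $\langle d\varphi,d\psi\rangle$ respectively.
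\end{convention}

As in \cite{LLS}, the Tanaka-Webster curvature of $\alpha$ is traced with the metric $\frac12d\alpha(\cdot,J\cdot)$ on $\ker\alpha$. Webster's comparison with the K\"ahler quotient \cite{Webster} and the conformal change formula of Lee \cite{Lee} and Tanno \cite{Tanno} then read
\begin{equation}\label{eq:tanno}
\tfrac12\Scal(f^{-1}\eta)=f\Scal(\omega)-2(n+1)\Delta f-(n+1)(n+2)f^{-1}|df|^2.
\end{equation}
The volume form of $f^{-1}\eta$ is $f^{-n-1}\eta\wedge(d\eta)^{[n]}$. Integrating over the circles, and then by parts on $M$, we get
\begin{equation}\label{eq:EH}
\EH(f^{-1}\eta)=\frac{4\pi\,S(\omega,f)}{\big(2\pi\,V(\omega,f)\big)^{n/(n+1)}},
\end{equation}
where
\[
S(\omega,f)=\int_M\big(f^{-n}\Scal(\omega)+n(n+1)f^{-n-2}|df|^2\big)\,\omega^{[n]},\qquad V(\omega,f)=\int_Mf^{-n-1}\omega^{[n]}.
\]
For $f=1$ these are the constants $V_M=(2\pi)^n\Vol(L)$ and $S_M=2n\bar c\,V_M$.

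\subsection{The critical points}

We use a diffeomorphism to trade a variation of $\omega$ for a variation of $J$. This device is familiar from the moment map picture of scalar curvature \cite{DonMM}, and has been applied to Perelman's functional, see for instance \cite{Pali}.

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
Every variation of $(\omega,f)$ is the sum of one of the form $(0,\dot f)$ and one of the form $(dd^c\varphi,\langle d\varphi,df\rangle)$. For the first kind, \eqref{eq:tanno} gives
\[
\dot S=-\frac n2\int_M\dot f\,f^{-n-2}\Scal(f^{-1}\eta)\,\omega^{[n]},\qquad\dot V=-(n+1)\int_M\dot f\,f^{-n-2}\,\omega^{[n]}.
\]
So, as in \cite{JL}, $\EH$ is stationary in these directions exactly when $\Scal(f^{-1}\eta)$ is constant.

For the second kind we have $\dot g=2\nabla^+d\varphi$, where $\nabla^\pm d\varphi$ are the $J$-invariant and $J$-anti-invariant parts of the Hessian. Now $S$ and $V$ make sense for any Riemannian metric $g$ and positive function $f$, and are invariant under diffeomorphisms. We may therefore subtract $\Lie_{\nabla\varphi}(g,f)=(2\nabla d\varphi,\langle d\varphi,df\rangle)$, which leaves $\dot f=0$ and $\dot g=\gamma:=-2\nabla^-d\varphi$. Being anti-invariant, $\gamma$ is orthogonal to $g$ and to the Ricci tensor $r$. Hence the volume form is stationary and $\dot V=0$. Also, the variation $\Delta\tr\gamma+\delta\delta\gamma-\langle r,\gamma\rangle$ of the scalar curvature \cite[Theorem 1.174]{Besse} reduces to $\delta\delta\gamma$. Thus
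\[
\dot S=\int_M\big\langle\gamma,\ \nabla d(f^{-n})-n(n+1)f^{-n-2}df\otimes df\big\rangle\,\omega^{[n]}=2n\int_Mf^{-n-1}\langle\nabla^-d\varphi,\nabla^-df\rangle\,\omega^{[n]}.
\]
Taking $\varphi=f$, we see that this vanishes for all $\varphi$ exactly when $\nabla^-df=0$, that is, when $f$ is a Killing potential. This is the condition for $f^{-1}\eta$ to be Sasaki \cite[\S8.2.3]{BG}. It holds for $f=1$, in which case $\Scal(\eta)=2\Scal(\omega)$. If the reduced automorphism group is discrete, it holds only for constant $f$.
\end{proof}

\section{The Einstein-Hilbert functional along a ribbon}\label{sec:TC}

Fix a smooth ample test configuration and an invariant form $\tilde\eta$. Let $\Omega$ be the K\"ahler form on $\tM$ with $\pi^*\Omega=d\tilde\eta$, so that $\omega_\tau=\Omega|_{M_\tau}$. Cartan's formula gives $\iota_\zeta\Omega=-d\mu$. The gradient of $\mu$ is therefore $X=-J\zeta$, and
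\begin{equation}\label{eq:lie}
\Lie_X\Omega=dd^c\mu,\qquad\Lie_X\Omega^{[n+1]}=-(\Delta_\Omega\mu)\,\Omega^{[n+1]}.
\end{equation}
Over a fixed point of the action we have $\zeta=\mu\,\xi$, so the value of $\mu$ there is independent of $\tilde\eta$. This applies to the constant value $\mu_\infty$ of $\mu$ on $M_\infty$. It also applies to the extreme values of $\mu$, so $I$ is independent of $\tilde\eta$.

Let $\omega_\FS=\Ric(\omega_\FS)$ be the round metric on $\pr^1$. The Hamiltonian $\mu_\FS=(|\tau|^2-1)/(|\tau|^2+1)$ of the rotation satisfies $\Delta\mu_\FS=2\mu_\FS$. We use the same symbols for the pullbacks to $\tM$, so that $\Lie_X\omega_\FS=-2\mu_\FS\,\omega_\FS$.

\subsection{Equivariant forms on a test configuration}

A \emph{closed pair} $\balpha=(\alpha,a)$ on an invariant open subset of $\tM$ consists of a closed $2$-form $\alpha$ and a function $a$ such that $\iota_\zeta\alpha=-da$. Both are then invariant. Any invariant function $\psi$ gives a closed pair
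\[
\D\psi:=\big(dd^c\psi,\ d^c\psi(\zeta)\big)=\big(dd^c\psi,\ d\psi(X)\big).
\]
Bochner's identity $2\iota_\zeta\Ric(\Omega)=-d\Delta_\Omega\mu$ shows that
\begin{equation}\label{eq:beta}
\bbeta=(\beta,b):=\big(2\Ric(\Omega)-2\omega_\FS,\ \Delta_\Omega\mu-2\mu_\FS\big)
\end{equation}
is a closed pair on $\tM$. Note that $[\beta]=4\pi\big(c_1(\tM)-\nu^*c_1(\pr^1)\big)$.

For a closed pair $\balpha$ and a smooth function $h$ of one variable, defined near $\mu(\tM)$, put
\[
P_k(h,\balpha):=\frac{d}{dt}\Big|_{t=0}h(\mu+ta)\,(\Omega+t\alpha)^{[k]}=h(\mu)\,\alpha\wedge\Omega^{[k-1]}+h'(\mu)\,a\,\Omega^{[k]}.
\]
We will use three identities:
\begin{align}
\iota_\zeta\big(h'(\mu)\,\Omega^{[n+1]}\big)&=-d\big(h(\mu)\,\Omega^{[n]}\big),\label{eq:id1}\\
\iota_\zeta P_{n+1}(h',\balpha)&=-dP_n(h,\balpha),\label{eq:id2}\\
P_{n+1}(h,\D\psi)&=d\big(h(\mu)\,d^c\psi\big)\wedge\Omega^{[n]}.\label{eq:id3}
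\end{align}
The first holds because $(\Omega,\mu)$ is a closed pair. Applying it to the closed pair $(\Omega+t\alpha,\mu+ta)$ and differentiating in $t$ gives the second. The third follows from $d\mu\wedge d^c\psi\wedge\Omega^{[n]}=d\psi(X)\,\Omega^{[n+1]}$.

\begin{lemma}\label{lem:stokes}
Let $A$ and $B$ be smooth invariant forms on $\tM\setminus M_0$, of degrees $2n$ and $2n+2$, with $\iota_\zeta B=-dA$. Then, for $\tau\in\mathbb C^*$,
\[
\int_{M_\tau}A=\int_{M_\infty}A-\frac1{2\pi}\int_{\{|\nu|>|\tau|\}}B.
\]
\end{lemma}
\begin{proof}
Let $\theta=\arg\nu$, so that $d\theta(\zeta)=1$. Contracting $d\theta\wedge B=0$ with $\zeta$ gives $B=d\theta\wedge\iota_\zeta B=d(d\theta\wedge A)$. By invariance, $\int_{M_\tau}A$ depends only on $|\tau|$. Stokes' theorem now shows that the integral of $B$ over $\{|\tau|<|\nu|<\rho\}$ is $2\pi\big(\int_{M_\rho}A-\int_{M_\tau}A\big)$. Let $\rho\to\infty$.
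\end{proof}

\subsection{An exact formula for the total scalar curvature}

Since $\nu$ is a submersion on $\tM\setminus M_0$, we can define a smooth invariant function $u$ there by
\begin{equation}\label{eq:u}
\Omega^{[n]}\wedge\omega_\FS=e^u\,\Omega^{[n+1]}.
\end{equation}
Equivalently $u=\log|d\nu|^2$, where $d\nu$ is viewed as a holomorphic section of $T^*\tM\otimes\nu^*T\pr^1$.

\begin{lemma}\label{lem:fibre}
For each $\tau\in\pr^1\setminus\{0\}$, the closed pair $\bbeta-\D u$ restricts on $M_\tau$ to
\[
\big(2\Ric(\omega_\tau),\ \Delta_{\omega_\tau}\mu\big).
\]
\end{lemma}
\begin{proof}
The wedge product of a form with $\omega_\FS$ depends only on the restriction of that form to the fibres. So, in local product coordinates, the density of the left side of \eqref{eq:u} is the product of the densities of $\omega_\tau^{[n]}$ and $\omega_\FS$. Applying $-dd^c\log$ to the densities in \eqref{eq:u}, and restricting to $M_\tau$, gives
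\[
2\Ric(\omega_\tau)=\big(2\Ric(\Omega)-2\omega_\FS-dd^cu\big)|_{M_\tau}.
\]
For the same reason, $dd^c\mu\wedge\Omega^{[n-1]}\wedge\omega_\FS=-(\Delta_{\omega_\tau}\mu)\,\Omega^{[n]}\wedge\omega_\FS$ along $M_\tau$. Applying $\Lie_X$ to \eqref{eq:u} and using \eqref{eq:lie}, we get
\[
-\Delta_{\omega_\tau}\mu-2\mu_\FS=du(X)-\Delta_\Omega\mu,
\]
that is, $\Delta_{\omega_\tau}\mu=b-du(X)$.
\end{proof}

Fix $s\in I$, and put $v(x)=(1-sx)^{-n}$ and $w(x)=(1-sx)^{-n-1}$. Note that $v'=ns\,w$.

\begin{proposition}\label{prop:exact}
For every $\tau\in\mathbb C^*$,
\begin{align}
V(\omega_\tau,f_s)&=w(\mu_\infty)\,V_M-\frac1{2\pi}\int_{\{|\nu|>|\tau|\}}w'(\mu)\,\Omega^{[n+1]},\label{eq:exactV}\\
S(\omega_\tau,f_s)&=v(\mu_\infty)\,S_M-\frac{ns}{2\pi}\int_{\{|\nu|>|\tau|\}}\Big(P_{n+1}(w,\bbeta)-d\big(w(\mu)\,d^cu\big)\wedge\Omega^{[n]}\Big).\label{eq:exactS}
\end{align}
\end{proposition}
\begin{proof}
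We have $V(\omega_\tau,f_s)=\int_{M_\tau}w(\mu)\,\Omega^{[n]}$, so \eqref{eq:exactV} follows from \eqref{eq:id1} and Lemma~\ref{lem:stokes}. Next, an integration by parts on $M_\tau$ and Lemma~\ref{lem:fibre} give
\begin{align*}
S(\omega_\tau,f_s)&=\int_{M_\tau}\big(v(\mu)\Scal(\omega_\tau)+v''(\mu)\,|d\mu|^2_{\omega_\tau}\big)\,\omega_\tau^{[n]}\\
&=\int_{M_\tau}\Big(v(\mu)\,2\Ric(\omega_\tau)\wedge\omega_\tau^{[n-1]}+v'(\mu)\,(\Delta_{\omega_\tau}\mu)\,\omega_\tau^{[n]}\Big)=\int_{M_\tau}P_n(v,\bbeta-\D u).
\end{align*}
This also holds for $\tau=\infty$, where $\mu$ is constant and the value is $v(\mu_\infty)S_M$. By \eqref{eq:id2}, Lemma~\ref{lem:stokes} applies with $B=ns\,P_{n+1}(w,\bbeta-\D u)$. Rewriting $P_{n+1}(w,\D u)$ by \eqref{eq:id3} gives \eqref{eq:exactS}.
\end{proof}

\subsection{The limit at the central fibre}

The integrands in Proposition~\ref{prop:exact} are smooth on all of $\tM$, except for the term containing $u$. The next lemma disposes of that term.

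\begin{lemma}\label{lem:removable}
Let $\sigma$ be a holomorphic section of a Hermitian holomorphic vector bundle on $\tM$, whose zero set $\Sigma$ has complex codimension at least $2$, and let $\psi=\log|\sigma|^2$. For every $F\in C^\infty(\tM)$, the form $d(F\,d^c\psi)\wedge\Omega^{[n]}$ is integrable on $\tM\setminus\Sigma$, with integral zero.
\end{lemma}
\begin{proof}
It is enough to show that $\psi$ is integrable, and that the currents $d\psi$ and $dd^c\psi$ on $\tM$ have integrable coefficients. The form in question then represents the exact current $d(F\,d^c\psi\wedge\Omega^{[n]})$, whose integral over $\tM$ vanishes.

We work in a small coordinate ball. The function $\psi$ is bounded above. Up to a constant, it is bounded below by $\log|\sigma_1|^2$, where $\sigma_1\not\equiv0$ is a component of $\sigma$ in a holomorphic frame. Hence $\psi$ is integrable. Let $z$ be one of the coordinates, and $\Theta$ the curvature of the Chern connection $\nabla$. Off $\Sigma$, the Cauchy-Schwarz inequality gives
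\[
\psi_{z\bar z}=\frac{|\nabla_z\sigma|^2|\sigma|^2-|\langle\nabla_z\sigma,\sigma\rangle|^2}{|\sigma|^4}-\frac{\langle\Theta_{z\bar z}\sigma,\sigma\rangle}{|\sigma|^2}\geq-C.
\]
As $\dim\Sigma\leq n-1$, the projection of $\Sigma$ to the other $n$ coordinates has measure zero. So almost every complex line parallel to the $z$-axis misses $\Sigma$. On such a line $\psi$ is smooth, and for any test function $\chi\geq0$ on the ball,
\[
\int_{\text{line}}\chi\,(\psi_{z\bar z}+C)=\int_{\text{line}}(\psi\,\chi_{z\bar z}+C\chi).
\]
Integrate over the lines, using Tonelli's theorem on the left and Fubini's on the right. This shows that the pointwise derivative $\psi_{z\bar z}$ is locally integrable and equals the distributional one. The same holds after any linear change of coordinates, so by polarization it holds for every coefficient of $dd^c\psi$.

In particular, $\psi$ is locally the sum of a harmonic function and the Newton potential of an integrable function. The gradient of the Newton kernel is locally integrable, hence so is $d\psi$.
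\end{proof}

We obtain the global formulas of \cite[\S4.1]{LLS}, up to normalizing constants.

\begin{theorem}\label{thm:global}
Assume that $M_0$ is reduced, and let $s\in I$. As $\tau\to0$, the quantities $V(\omega_\tau,f_s)$ and $S(\omega_\tau,f_s)$ converge respectively to
\begin{align*}
V_s&=\frac{V_M}{(1-s\mu_\infty)^{n+1}}-\frac{(n+1)s}{2\pi}\int_{\tM}\frac{\Omega^{[n+1]}}{f_s^{n+2}},\\
S_s&=\frac{S_M}{(1-s\mu_\infty)^{n}}-\frac{ns}{2\pi}\int_{\tM}\left(\frac{\beta\wedge\Omega^{[n]}}{f_s^{n+1}}+(n+1)s\,\frac{b\,\Omega^{[n+1]}}{f_s^{n+2}}\right).
\end{align*}
\end{theorem}
\begin{proof}
The zero set of $d\nu$ is the singular locus of $M_0$. It has dimension at most $n-1$ because $M_0$ is reduced. Apply Lemma~\ref{lem:removable} with $\sigma=d\nu$ and $F=w(\mu)$, and let $\tau\to0$ in Proposition~\ref{prop:exact} by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
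\emph{Existence and analyticity.} Since $V(\omega_\tau,f_s)\geq V_M\min_{\tM}f_s^{-n-1}$, we have $V_s>0$. By \eqref{eq:EH} and Theorem~\ref{thm:global}, the limit exists and equals
\begin{equation}\label{eq:EHs}
\EH_s(\tM,\tL)=\frac{4\pi\,S_s}{(2\pi\,V_s)^{n/(n+1)}}.
\end{equation}
The formulas for $V_s$ and $S_s$ show that it is real analytic on $I$.

\emph{Independence of $\tilde\eta$.} We must check that $\int_{\tM}w'(\mu)\,\Omega^{[n+1]}$ and $\int_{\tM}P_{n+1}(w,\bbeta)$ do not depend on $\tilde\eta$. Any other choice is $\tilde\eta+\pi^*d^c\varphi$, where by averaging we may take $\varphi$ invariant. Put $(\Omega_r,\mu_r)=(\Omega,\mu)+r\,\D\varphi$ for $r\in[0,1]$, and keep $\bbeta$ fixed for the moment. For $h=w$ or $h=w'$, and small $|t|$, let
\[
G_h(r,t)=\int_{\tM}h(\mu_r+tb)\,(\Omega_r+t\beta)^{[n+1]}.
\]
Identity \eqref{eq:id3}, applied to the K\"ahler form $\Omega_r+t\beta$ with Hamiltonian $\mu_r+tb$, shows that $\partial_rG_h=0$. Hence our two integrals, which are $G_{w'}(r,0)$ and $\partial_tG_w(r,0)$, do not depend on $r$. Finally, by \eqref{eq:lie}, the pair \eqref{eq:beta} built from $\Omega_1$ is $\bbeta-\D\log(\Omega_1^{n+1}/\Omega^{n+1})$. Using it in place of $\bbeta$ does not change the second integral, by \eqref{eq:id3} again.

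\emph{The derivative.} Let a dot denote $d/ds$ at $s=0$. Theorem~\ref{thm:global} gives
\[
\dot V=(n+1)\Big(\mu_\infty V_M-\frac1{2\pi}\int_{\tM}\Omega^{[n+1]}\Big),\qquad\dot S=n\Big(\mu_\infty S_M-\frac1{2\pi}\int_{\tM}\beta\wedge\Omega^{[n]}\Big).
\]
Using $S_M/V_M=2n\bar c$, the classes of $\Omega$ and $\beta$, and \eqref{eq:DF}, we find
\[
\dot S-\frac n{n+1}\frac{S_M}{V_M}\dot V=\frac n{2\pi}\int_{\tM}\big(2n\bar c\,\Omega^{[n+1]}-\beta\wedge\Omega^{[n]}\big)=\frac{2\,(2\pi)^n}{(n-1)!}\,\DF(\tM,\tL).
\]
The derivative of \eqref{eq:EHs} is this number times $4\pi(2\pi V_M)^{-n/(n+1)}=4\pi(2\pi)^{-n}\Vol(L)^{-n/(n+1)}$.
\end{proof}

\begin{remark}
The proof also covers a non-reduced central fibre $M_0=\sum m_jE_j$. Let $R=\sum(m_j-1)E_j$, let $\sigma_R$ be the canonical section of $\mathcal O(R)$, and fix an invariant metric on this bundle. Then $d\nu=\sigma\otimes\sigma_R$, where $\sigma$ vanishes in codimension at least $2$. The pair $\bbeta'=\bbeta-\D\log|\sigma_R|^2$ extends smoothly to $\tM$, because the $\mathbb C^*$-action preserves $R$, and its $2$-form has class $[\beta]+4\pi[R]$. Since $\bbeta-\D u=\bbeta'-\D\log|\sigma|^2$, the argument applies with $\bbeta'$ in place of $\bbeta$. So Theorem~\ref{thm:main} holds with $\DF(\tM,\tL)$ replaced by $\DF(\tM,\tL)-R\cdot c_1(\tL)^n$. Up to normalization this is the non-Archimedean Mabuchi functional of \cite{BHJ}. The same correction appears for Perelman's entropy along geodesic rays in \cite{Inoue}.
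\end{remark}

\section{The limit in terms of the index character}\label{sec:alg}

\subsection{Brief recap on the equivariant Riemann-Roch formula}

We regard sections of an equivariant line bundle $E$ as functions on $E^{-1}$, and say that a section has weight $m$ if $\zeta$ acts on it as multiplication by $im$. An invariant metric on $E\to\tM$ has an \emph{equivariant curvature}. This is the closed pair $(\alpha,a)$ in which $\alpha\in2\pi c_1(E)$ is the curvature form and $a$ equals, at each fixed point, the weight of a local generator. For $\tL$ it is $(\Omega,\mu)$. The function $\nu$ has weight $1$, so the ideal sheaves $\mathcal O(-M_0)$ and $\mathcal O(-M_\infty)$ have equivariant curvatures
\begin{equation}\label{eq:ideals}
-\tfrac12(\omega_\FS,\ \mu_\FS-1)\qquad\text{and}\qquad-\tfrac12(\omega_\FS,\ \mu_\FS+1).
\end{equation}
The formula of Berline and Vergne \cite[Theorem 8.2]{BGV} states that, for $y$ in a neighbourhood of $0\in\mathbb C$ that does not depend on $E$,
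\begin{equation}\label{eq:RR}
\ind_y(E):=\sum_{q,m}(-1)^qe^{ym}\dim H^q(\tM,E)_m=\int_{\tM}e^{\alpha/2\pi+ya}\,\Td(y).
\end{equation}
It is usually stated for imaginary $y$, but both sides are holomorphic in $y$. The equivariant Todd form $\Td(y)$ has the expansion $1+\frac14\big(\Ric(\Omega)/\pi+y\Delta_\Omega\mu\big)+\cdots$. The dots stand for terms of degree at least $2$, where $y$ and $2$-forms are both given degree $1$.

\subsection{The pole coefficients of the central fibre}

We compare $M_0$ with $M_\infty$ through their ideal sheaves, as Donaldson does in \cite{DonToric} and as is done in \cite[\S5.3]{LLS}. Applying \eqref{eq:RR} directly to the twisted bundles produces the pair $\bbeta$, so the localization on the cone used in \cite{LLS} is not needed.

\begin{proof}[Proof of Theorem~\ref{thm:index}]
Let $L_\infty=\tL|_{M_\infty}$. By additivity of $\ind_y$ in exact sequences, \eqref{eq:ideals} and \eqref{eq:RR},
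\begin{align*}
\ind_y(L_0^k)-\ind_y(L_\infty^k)&=\ind_y\big(\tL^k(-M_\infty)\big)-\ind_y\big(\tL^k(-M_0)\big)\\
&=-2\sinh(y/2)\int_{\tM}e^{k(\Omega/2\pi+y\mu)}\Big(1+\tfrac14\big(\beta/2\pi+yb\big)+\cdots\Big),
\end{align*}
where the last factor does not depend on $k$. The ordinary Riemann-Roch formula gives
\[
\ind_y(L_\infty^k)=e^{ky\mu_\infty}(2\pi)^{-n}\big(V_Mk^n+\tfrac14S_Mk^{n-1}+\text{lower powers of }k\big).
\]
Set $y=ts$, multiply by $e^{-tk}$ and sum over $k\geq0$. For $j\geq0$ we have $\sum_kk^je^{-tkx}=j!\,(tx)^{-j-1}+O(1)$ as $t\to0^+$, uniformly for $x$ in compact subsets of $(0,\infty)$. Using this with $x=f_s$, we obtain
\begin{align*}
(2\pi)^n\sum_ke^{-tk}&\ind_{ts}(L_0^k)=\frac1{t^{n+1}}\left(\frac{n!\,V_M}{(1-s\mu_\infty)^{n+1}}-\frac s{2\pi}\int_{\tM}\frac{\Omega^{n+1}}{f_s^{n+2}}\right)\\
&+\frac1{4t^n}\left(\frac{(n-1)!\,S_M}{(1-s\mu_\infty)^n}-\frac s{2\pi}\int_{\tM}\Big(\frac{\beta\wedge\Omega^n}{f_s^{n+1}}+\frac{s\,b\,\Omega^{n+1}}{f_s^{n+2}}\Big)\right)+O(t^{1-n}).
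\end{align*}
The two large brackets are $n!\,V_s$ and $(n-1)!\,S_s$. By Serre vanishing, the sum on the left differs from the index character \eqref{eq:character} in finitely many terms, hence by $O(1)$. Therefore
\[
a_0(\xi-s\zeta)=\frac{V_s}{(2\pi)^n},\qquad a_1(\xi-s\zeta)=\frac{S_s}{4(2\pi)^n},
\]
and the result follows from \eqref{eq:EHs}.
\end{proof}

\end{document}
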